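\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\begin{document}

\title{Unbounded self-diffusion contrast at equal structure in confined fluids in dynamic coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a confined Lennard-Jones fluid have found two dynamically coexisting phases with similar radial distribution functions and self-diffusion coefficients that differ by up to a factor of three. We prove that narrow wells added to the pair potential can make this ratio arbitrarily large while removing the structural difference. With central wells, the two radial distribution functions are exactly equal on any prescribed set of bins, as is any prescribed finite list of other structural averages. With periodic wells, all rotation-invariant statistics of the two phases agree to arbitrary accuracy, without binning. In both cases the phases are equally probable, and the liquid diffuses like the unperturbed fluid.
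\end{abstract}

\maketitle

\section{Introduction}

A fluid held in a cavity a few particle diameters wide melts, freezes and diffuses differently from the bulk \cite{Gelb}. Its self-diffusion coefficient can nevertheless often be predicted from static quantities \cite{Rosenfeld,Mittal}. Small systems provide a demanding test of such predictions. Near melting they cannot accommodate an interface, so the whole system alternates in time between solid and liquid \cite{Berry,Labastie}. Two phases can then be compared at the same Hamiltonian, temperature and density.

De Sousa \emph{et al.}\ \cite{deSousa} made this comparison by Monte Carlo (MC) simulation of 515 Lennard-Jones (LJ) particles in a sphere. The self-diffusion coefficients differed by up to a factor of three. The radial distribution functions $g(r)$ were nearly the same, although a split second peak still identified the solid.

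Larger contrasts are known in other settings. LJ mixtures and their purely repulsive counterparts have similar $g(r)$ and relaxation times that differ by orders of magnitude \cite{BT}. These are two different Hamiltonians, however, and structure does tell them apart, through triplet correlations \cite{Coslovich} or a suitably weighted sum over the bins of $g(r)$ \cite{Landes}. In general, distinct pair potentials can give very similar pair statistics \cite{Wang}, but not identical ones \cite{Henderson}. Mobile and immobile phases of similar structure also coexist when trajectories are biased out of equilibrium \cite{Hedges}. Arrest with unchanged liquid structure can be obtained by pinning or bonding selected particles \cite{Cammarota,Ozawa}, or by giving each pair its own random interaction \cite{MK}. These results leave open how large the dynamical contrast can be, and how small the structural one, between equilibrium phases of identical particles with a single pair potential.

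Here we show that there is no limit on either. We construct pair potentials for which the ratio of the diffusion coefficients exceeds any given number, while the structural signature of the solid disappears. The constructions apply at the particle number, density and temperature of Ref.~\cite{deSousa}. One of them places wells at the distances of target configurations, a device analyzed for ground states by Cohn and Kumar \cite{CK}. At coexistence the wells must be shallow enough to leave the liquid intact, and the main task is to exclude all partly assembled states. Designed radial potentials have also been used recently to obtain bulk free-energy singularities \cite{OpenAI}.

All results below are analytical. They concern the LJ potential with added wells, and do not revise the factor of three measured for the bare potential. The wells are very narrow, and we do not estimate how narrow they must be. As in Ref.~\cite{deSousa}, we call the immobile phase a solid.

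\section{Lennard-Jones model with narrow wells}

We consider $N\ge400$ identical particles with centers $X=(x_1,\dots,x_N)$ in a ball of radius $R$, at any temperature $T=1/\beta>0$. There are $M=N(N-1)/2$ pair distances $r_{ij}$. In units of the LJ well depth and equilibrium distance,
\begin{equation}
V_{LJ}(r)=r^{-12}-2r^{-6}.
\end{equation}
The \emph{reference fluid} has this potential and a hard core of diameter $\sigma\ge0$. Its set of allowed configurations is $\Omega$ and its canonical distribution is $\mu$. The perturbed system has pair potential $V_{LJ}+W$ and canonical distribution $\pi$.

Fix an MC step length and a tolerance $\gamma>0$. We shall find $W$ and disjoint sets of configurations $L$ (liquid) and $S$ (solid) such that
\begin{equation}
\pi(L)=\pi(S)\ge\tfrac12-\gamma. \label{eq:coex}
\end{equation}
The self-diffusion coefficients of the two phases and of the reference fluid, defined in Sec.~\ref{sec:mc}, satisfy
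\begin{equation}
D_S(t)\le\gamma,\qquad |D_L(t)-D_0(t)|\le\gamma \label{eq:diff}
\end{equation}
for every observation time $t$. Since $D_0(t)$ is positive and independent of $W$, the ratio $D_L/D_S$ can be made arbitrarily large throughout any finite time window. Equations (\ref{eq:coex}) and (\ref{eq:diff}) can be combined with either of the following structural statements.

\emph{Central wells.} Let $F$ be any finite list of bounded, almost everywhere continuous observables on $\Omega$ that are invariant under isometries and relabeling. Examples are histograms of $g(r)$ or of triplet correlations with bins of any size, and the LJ energy. There is a radial step function $W(r)$ for which, exactly,
\begin{equation}
\langle F\rangle_S=\langle F\rangle_L. \label{eq:exact}
\end{equation}
Here we assume that $\sigma>0$, that $\Omega$ has nonempty interior, and that
\begin{equation}
\begin{gathered}
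\text{no plane holds more than $N/3$ centers,}\\
\text{no line holds more than $N/6$ centers}
\end{gathered} \label{eq:core}
\end{equation}
in any allowed configuration.

The system of Ref.~\cite{deSousa} has $N=515$ and density $1.07$, hence $R<4.9$, and $\sigma=0.77$ suffices. Indeed, a line holds at most $1+2R/\sigma<14$ centers. Two or more equal disks packed in a convex region have density below $\pi/\sqrt{12}$ \cite{Toth}, so a plane holds fewer than $(\pi/\sqrt{12})(1+2R/\sigma)^2<171$. At the switching temperature $T=0.53625$ of that work, this core excludes only distances where $V_{LJ}>25\,T$.

\emph{Periodic wells.} Let $\sigma=0$, with $R$ arbitrary. There is a continuous, even, non-central $W(x_i-x_j)$ for which
\begin{equation}
|\pi(O|S)-\pi(O|L)|\le\gamma \label{eq:tv}
\end{equation}
for \emph{every} event $O$ invariant under rotations about the center of the cavity. This covers the joint distribution of all $M$ distances, at unlimited resolution.

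The amplitude needed in this second case is small. With
\begin{equation}
|W|\le \frac{34\,T\ln N}{N-2}, \label{eq:amp}
\end{equation}
the tolerances in Eqs.~(\ref{eq:coex}), (\ref{eq:diff}) and (\ref{eq:tv}) can be taken as $N^{-6/5}$, $2R^2N^{-12}$ and $N^{-12}$. For the system of Ref.~\cite{deSousa} this means $|W|<0.23$, a probability above $0.499$ for each phase, and tolerances below $10^{-30}$ in Eqs.~(\ref{eq:diff}) and (\ref{eq:tv}).

\subsection{Monte Carlo dynamics}\label{sec:mc}

At each step a randomly chosen particle attempts a displacement drawn uniformly from a ball of radius $\ell$. Moves out of the cavity are rejected. Other moves are accepted with probability $\min(1,e^{-\beta\Delta U})$, where $U$ is the total energy. For $P=L,S$ and $t\ge1$ steps we define
\begin{equation}
D_P(t)=\frac1{6Nt}\sum_i\big\langle|x_i(t)-x_i(0)|^2\big\rangle_P,
\end{equation}
with the initial configuration drawn from $\pi(\cdot|P)$. The coefficient $D_0(t)$ is defined likewise for the reference fluid started from $\mu$. It is positive, because $t$ small moves in nearly the same direction have positive probability. A finite $t$ is necessary, since displacements in a cavity saturate.

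\subsection{Phases of the system}\label{sec:phases}

A pair lying in a well of $W$ is called a \emph{bond}. In both constructions the liquid $L$ is the set of configurations in $\Omega$ without bonds, so $\pi(\cdot|L)=\mu(\cdot|L)$.

\emph{Central wells.} We draw \emph{templates} $X^1,\dots,X^K$ independently from $\mu$, as in the planting of equilibrium configurations \cite{Cammarota,Ozawa}. Almost surely they are interior points of $\Omega$ and continuity points of $F$, and their coordinates are algebraically independent over the rationals.

Let $\mathcal A$ be the affine hull of the support of the distribution of $F$ under $\mu$. The mean of a distribution lies in the relative interior of the convex hull of its support, and independent samples become dense in the support. For large $K$ the vectors $F(X^k)$ therefore span $\mathcal A$ affinely, and
\begin{equation}
\langle F\rangle_\mu=\sum_k w_k^0F(X^k),\quad w_k^0>0,\quad \sum_k w_k^0=1. \label{eq:hull}
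\end{equation}
We fix such templates. At each of the $M$ distances of $X^k$ we place a square well of half-width $\lambda$ and depth $T\ln A_k$. For small $\lambda$ the wells are disjoint and lie outside the core. The solid $S$ is the set of configurations in $\Omega$ with all pairs bonded. Below, $C$ and $c$ denote positive constants independent of $\lambda$.

To identify $S$ we use the \emph{rank} of a graph drawn on a configuration, meaning the rank of the Jacobian of its edge lengths. If the edges at a vertex span $s$ dimensions, the block triangular form of the Jacobian gives
\begin{equation}
\text{rank}\ \ge\ s+\text{rank without that vertex}. \label{eq:remove}
\end{equation}

We claim that a configuration $Y$ whose distances all occur in the templates is, up to relabeling, congruent to one template. The argument adapts the reconstruction of generic point sets from unlabeled distances \cite{BK,Gkioulekas}.

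Consider any graph with at most ten edges other than the complete graph on five vertices. It can be dismantled by removing vertices of degree at most three. On the templates it thus has full rank by Eq.~(\ref{eq:remove}), and its squared lengths are algebraically independent. On the other hand, the squared distances of any five points of $Y$ annihilate the Cayley-Menger determinant. This polynomial stays nonzero when some of its variables are identified, because a regular four-dimensional simplex has nonzero volume. Hence the ten distances are distinct, and they are those of five points of one template.

It follows that the map from pairs of $Y$ to template pairs is injective and takes values in a single template. Every triple is the intersection of two five-point sets, so triangles are mapped to triangles. The $N-1$ pairs containing particle $i$ are then mapped to pairwise intersecting pairs. As there are more than three, they share a point $i'$. The map $i\mapsto i'$ is injective and sends each pair $ij$ to its image $i'j'$, which proves the claim.

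There are finitely many ways to assign pairs to wells. By compactness of $\Omega$, an assignment realized for arbitrarily small $\lambda$ is also realized at $\lambda=0$. For small $\lambda$, $S$ is therefore a disjoint union of sets $S_k$, where $S_k$ consists of the configurations whose distances lie within $\lambda$ of those of a relabeled $X^k$. As $\lambda\to0$ these approach $X^k$ up to isometry and relabeling.

Take any normalized weights $w_k(\lambda)\to w_k^0$; they will be specified in Sec.~\ref{sec:geom}. We fix the depths by
\begin{equation}
A_k^M\mu(S_k)=w_k\,\mu(L). \label{eq:depth}
\end{equation}
Then $\pi(S)=\pi(L)$. Also $A_k\to\infty$, since $\mu(S_k)\to0$ and $\mu(L)=1-O(\lambda)$. Near $X^k$, the six rigid-motion coordinates can vary over a fixed range and the other $3N-6$ over intervals of length $c\lambda$ without leaving $S_k$. Thus $\mu(S_k)\ge c\lambda^{3N-6}$ and
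\begin{equation}
A_k\le C\lambda^{-\theta},\qquad \theta=\frac{3N-6}{M}<\frac6N. \label{eq:theta}
\end{equation}
Finally, for $r<\sigma$ we set $W=H$, where $e^{-\beta H}=\lambda(\max_kA_k)^{-M}$. Configurations outside $\Omega$ then have probability $O(\lambda)$. Outside the core and the wells, $W=0$.

\emph{Periodic wells.} Let $\|u\|$ be the distance from $u$ to $\mathbb Z^3$. We take
\begin{equation}
\begin{gathered}
W(x)=-T\ln A\;\Phi(x/h),\\
\Phi(u)=\max(0,1-\|u\|/\eta).
\end{gathered}
\end{equation}
The wells fill a volume fraction $v=4\pi\eta^3/3$, and we choose any $v\le N^{-14}$. The solid $S$ is now the set of configurations whose bond graph is connected. Put $u_i=x_i/h$ modulo $\mathbb Z^3$ and $\Psi=\sum_{i<j}\Phi(u_i-u_j)$. We fix $A$ by $\langle A^\Psi 1_S\rangle_\mu=\mu(L)$, so again $\pi(S)=\pi(L)$.

As $h\to0$, the $\mu$-average of any Riemann integrable function of the $u_i$ tends to its average $\mathbb E$ over independent uniform points of the unit torus. For trigonometric polynomials this is the Riemann-Lebesgue lemma, and the general case follows by approximation from above and below. The limiting model is a continuous analogue of the mean-field Potts model \cite{Wu}.

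For $n$ points of the torus, let $z_n=\mathbb E[A^\Psi;\text{connected}]$. The probability of no bonds among $N$ points is $P_0\ge1-Mv$. Since $z_N$ is continuous and strictly increasing in $A$, the tuned value of $A$ converges to the solution $A_0>1$ of $z_N=P_0$. If all points lie within $\eta/N$ of the first, then $\Psi\ge M(1-2/N)$. Hence $1>z_N\ge(v/N^3)^{N-1}A_0^{(N-1)(N-2)/2}$, that is,
\begin{equation}
A_0^{(N-2)/2}<N^3/v. \label{eq:A}
\end{equation}
For $v=N^{-14}$ and small $h$ this gives Eq.~(\ref{eq:amp}).

\section{Phase switching}

In both models $\pi$ has a positive density almost everywhere, so the MC chain is irreducible. A long run visits $L$ and $S$ infinitely often and spends equal fractions of its time in them. To establish Eq.~(\ref{eq:coex}) we must show that the set $I$ of all other configurations is improbable.

\emph{Central wells.} A state with $m$ bonds gains a Boltzmann factor of order at most $\lambda^{-\theta m}$. As for sticky spheres \cite{HC}, each independent constraint costs a factor $\lambda$ in volume. We show that the cost always wins: on any configuration in $\Omega$, a graph with $0<m<M$ edges has rank
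\begin{equation}
q>\theta m. \label{eq:rank}
\end{equation}
This must include non-generic configurations, since many pairs may use the same well.

Consider a vertex of degree $1\le d\le N/2$ whose edges span $s$ dimensions. By Eq.~(\ref{eq:core}), $s=1$ implies $d<N/6$ and $s=2$ implies $d<N/3$. In all cases $s\ge6d/N>\theta d$. Remove vertices of degree at most $N/2$ one at a time. If nothing remains, Eq.~(\ref{eq:remove}) gives Eq.~(\ref{eq:rank}).

Otherwise there remains a graph with $n>N/2$ vertices, $m'<M$ edges, rank $q'$ and all degrees above $N/2$. It suffices to prove $q'>\theta m'$, so suppose that $q'\le\theta m'$. By concavity,
\begin{equation}
\theta\binom n2\le3n-6\qquad(3\le n\le N), \label{eq:concave}
\end{equation}
with equality only at $n=N$. Therefore $q'<3n-6$. We shall contradict this in two steps.

First order the vertices at random, a device used for generic rigidity in Ref.~\cite{Villanyi}. By Eq.~(\ref{eq:remove}), $q'\ge\sum_is_i$, where $s_i$ is the dimension spanned by the edges from $i$ to earlier vertices. Reveal the $d$ neighbors of $i$ in order, and let $t_j$ be the number needed to span $j$ dimensions. Fewer than $N/3$ neighbors lie in any plane through $i$, while $d>N/2$. Until the dimension reaches three, each new neighbor thus raises it with probability at least $1/3$. The means of $t_1,t_2,t_3$ are consequently at most $1,4,7$. The number of neighbors preceding $i$ is uniform on $\{0,\dots,d\}$ and independent of their order. The mean of $3-s_i$ is then at most $12/(d+1)<24/N$, and
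\begin{equation}
3n-24<q'\le\theta m'<3n^2/N. \label{eq:crude}
\end{equation}
This gives $n(N-n)<8N$, so $n\ge N-15$. Together with Eq.~(\ref{eq:concave}), it also shows that fewer than $18/\theta<3.01N$ pairs of the remaining vertices are non-adjacent.

Second, call a vertex good if it is non-adjacent to at most $N/24$ of the other remaining vertices. At most $144$ vertices are not good, so at least $N-159$ are good. Choose successively four good vertices that are mutually adjacent and not coplanar. This is possible because each choice excludes at most $3N/24+N/3<N-159$ vertices. Their tetrahedron has rank six. Add all its common neighbors, each of which contributes three to the rank. At most $4N/24=N/6$ vertices are left. Each has more than $N/2-N/6=N/3$ neighbors among those already included, and so also contributes three. Hence $q'\ge3n-6$. This contradiction proves Eq.~(\ref{eq:rank}).

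Now fix a graph with $0<m<M$ edges and a well for each edge. Consider the compact set of configurations in $\Omega$ with each edge exactly at the center of its well. Near any of its points, $q$ of the edge lengths can be used as local coordinates. Here $q\ge\theta m+1/M$, because $M(q-\theta m)$ is a positive integer. Finitely many such charts cover the set, and for small $\lambda$ they cover all configurations with these bonds. The volume of those configurations is thus at most $C\lambda^{\theta m+1/M}$. Multiplying by $C\lambda^{-\theta m}$ and summing over the finitely many graphs and assignments gives
\begin{equation}
\pi(I)\le C\lambda^{1/M}\to0. \label{eq:Icentral}
\end{equation}

\emph{Periodic wells.} We work in the limit $h\to0$, with $A=A_0$, and put $\zeta=N^3v^{3/10}\le N^{-6/5}$. Decompose the bond graph into components and drop the condition that different components be unbonded. The weight of $I$ then satisfies
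\begin{equation}
Z_I\le\exp\Big[\sum_{n=2}^{N-1}\binom Nn z_n\Big]-1. \label{eq:ZI}
\end{equation}
Counting spanning trees shows that $n$ points are connected with probability at most $n^{n-2}v^{n-1}$. For $n\le(N-2)/2$, Eq.~(\ref{eq:A}) gives $A^{n/2}\le(N^3/v)^{1/2}$, and so
\begin{equation}
\binom Nn z_n\le\big(N^2vA^{n/2}\big)^{n-1}\le\zeta^{n-1}.
\end{equation}

For larger $n$ we compare with the complete solid. Put $n'=N-n\le n+1$. The field $\sum_{j\le n}\Phi(u-u_j)$ of $n$ points is at least $1+2\Psi/n$ at one of them, and its Lipschitz constant is at most $n/\eta$. It is therefore at least $2\Psi/n$ within a distance $\eta/N$ of that point. Placing the other $n'$ points in this ball keeps the graph connected, whence
\begin{equation}
1>z_N\ge\Big(\frac v{N^3}\Big)^{n'}\mathbb E\big[A^{(1+2n'/n)\Psi};\text{connected}\big],
\end{equation}
where the average is over $n$ points. H\"older's inequality with exponent $1+2n'/n$ now yields
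\begin{align}
z_n&\le\big[(N^{n-2}v^{n-1})^2(N^3/v)^n\big]^{n'/(n+2n')}\nonumber\\
&\le(N^6v)^{(n-2)n'/(n+2n')}\le(N^6v)^{3n'/10}.
\end{align}
The last two steps use $n\ge26$ and $n'\le n+1$. Thus $\binom Nnz_n\le N^{n'}z_n\le\zeta^{n'}$.

The sum in Eq.~(\ref{eq:ZI}) is at most $2\zeta/(1-\zeta)$, so $Z_I\le3\zeta$. Each phase has weight $P_0$. For all sufficiently small $h$ we obtain
\begin{equation}
\pi(I)<2\zeta,
\end{equation}
which is Eq.~(\ref{eq:coex}) with tolerance $\zeta$.

\subsection{Dynamical properties of the two phases}

Let $b$ be the largest probability, over all configurations, that an attempted move puts the particle in a well of another particle. Let $b'$ be the largest probability of an accepted move from $L$ that creates no bond but enters the core. Put
\begin{equation}
\delta=1-\mu(L)+b+b'.
\end{equation}
For central wells all three contributions are $O(\lambda)$. For periodic wells $b'=0$, while $b\le(N-1)v+o(1)$ and $1-\mu(L)\le Mv+o(1)$ as $h\to0$. Hence $\delta\le N^2v$ for small $h$.

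In the solid every particle has a bond, so any accepted move ending in $S$ lands in a well. By detailed balance,
\begin{multline}
\Pr[X(0)\in S,\ X(1)\ne X(0)]\\
=\Pr[X(1)\in S,\ X(1)\ne X(0)]\le b.
\end{multline}
The mean acceptance probability in $S$ is thus at most $b/\pi(S)\le3\delta$. A configuration with acceptance probability $\alpha$ moves within $t$ steps with probability $1-(1-\alpha)^t\le t\alpha$. Squared displacements never exceed $4R^2$, so
\begin{equation}
D_S(t)\le2R^2\delta.
\end{equation}

For the liquid, we run the perturbed and reference chains with the same random numbers. Their initial configurations can be chosen equal with probability $\mu(L)$. They then agree, and stay in $L$, until one of the events counted by $b$ or $b'$ occurs. The trajectories differ within $t$ steps with probability at most $t\delta$, and
\begin{equation}
|D_L(t)-D_0(t)|\le\tfrac23R^2\delta.
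\end{equation}
This proves Eq.~(\ref{eq:diff}). Either phase is left with probability at most $3\delta$ per step, so the mean residence times also diverge.

These bounds use a fixed step $\ell$, and one may ask whether the solid is immobile only because the step is wider than the wells. For central wells it is not. Small steps let the solid rotate as a whole, so we measure internal motion by
\begin{equation}
\Gamma_P=\overline{\big\langle[r_{12}(t)-r_{12}(0)]^2\big\rangle_P}.
\end{equation}
The bar averages over a geometric distribution of $t\ge0$ with mean $\bar t=\tau/\ell^2$. Fixed $\tau$ corresponds to a fixed Brownian time as $\ell\to0$. We show that, as $\lambda\to0$,
\begin{equation}
\Gamma_S\to0,\qquad \Gamma_L\ge\Gamma_0-o(1), \label{eq:uniform}
\end{equation}
\emph{uniformly in} $\ell$.

Let $\xi$ be the list of distances of a relabeled template, and take a small $\kappa>\lambda$. Let $\varphi$ equal one where $\max|r_{ij}-\xi_{ij}|\le\kappa$, vanish where this maximum exceeds $2\kappa$, and interpolate linearly. One step changes $\varphi$ by at most $\ell/\kappa$. A single move cannot connect two different relabeled templates, or $S$ with $L$. So $\varphi$ changes only if one end of the move lies in $I$, or in the part of $L$ where $\varphi>0$. That part has probability at most $C\kappa^3$, since the three sides of a triangle are constrained.

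For a reversible chain in equilibrium, a mean squared increment over $t$ steps is at most $t$ times that over one step, because $1-p^t\le t(1-p)$ on the spectrum $-1\le p\le1$. Therefore
\begin{equation}
\overline{\big\langle[\varphi(t)-\varphi(0)]^2\big\rangle_\pi}\le C\tau\big[\kappa+\pi(I)/\kappa^2\big].
\end{equation}
A trajectory starting in the part of $S$ near $\xi$ has $\varphi(0)=1$, and its distances have changed by at most $3\kappa$ unless $\varphi(t)=0$. Summing over the finitely many $\xi$ gives $\Gamma_S\le9\kappa^2+C\tau[\kappa+\pi(I)/\kappa^2]$, with $C$ independent of $\ell$ and $\kappa$. Letting $\lambda\to0$ and then $\kappa\to0$ proves the first half of Eq.~(\ref{eq:uniform}).

For the second half we compare Dirichlet forms, in the spirit of Ref.~\cite{Peskun}. Since $\overline{p^t}=[1+\bar t(1-p)]^{-1}$, the spectral theorem gives, for the Metropolis chain in equilibrium with density $\nu$,
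\begin{equation}
\tfrac12\Gamma=\min_f\Big\{\int(r_{12}-f)^2\nu\,dX+\bar t\,\mathcal E_\nu(f)\Big\}.
\end{equation}
Here $\mathcal E_\nu(f)$ is the integral of $\frac12[f(X)-f(X')]^2\min[\nu(X),\nu(X')]$ against the proposal kernel. The right side is increasing in $\nu$ and homogeneous of degree one. The wells are attractive, so $\pi\ge\pi(L)\mu$ pointwise. Consequently
\begin{equation}
\pi(L)\Gamma_L+\pi(S)\Gamma_S+4R^2\pi(I)\ge\pi(L)\Gamma_0,
\end{equation}
which completes the proof of Eq.~(\ref{eq:uniform}). We claim no such uniformity for periodic wells, where $h$ is chosen after $\ell$.

\subsection{Geometrical properties of the two phases}\label{sec:geom}

\emph{Central wells.} The well energy is constant on each $S_k$. The average $f_k$ of $F$ over $S_k$ is therefore the same under $\pi$ and $\mu$, and does not depend on the depths. Neither does $\langle F\rangle_L$. By Eq.~(\ref{eq:depth}), $\langle F\rangle_S=\sum_kw_kf_k$, so Eq.~(\ref{eq:exact}) is the linear system
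\begin{equation}
\sum_kw_k\,(1,f_k)=(1,\langle F\rangle_L).
\end{equation}
All these vectors lie in the linear span of $\{1\}\times\mathcal A$. As $\lambda\to0$, we have $f_k\to F(X^k)$ and $\langle F\rangle_L\to\langle F\rangle_\mu$. The limiting system maps onto that span, and by Eq.~(\ref{eq:hull}) it has the positive solution $w^0$. For small $\lambda$ there is hence an exact solution $w(\lambda)\to w^0$. These are the weights used in Sec.~\ref{sec:phases}, and Eq.~(\ref{eq:exact}) follows.

In particular, if $F$ contains the bins of $g(r)$, every weighted sum of them has the same value in both phases. The encoding of dynamics in such a sum, found for particular liquids in Ref.~\cite{Landes}, thus cannot hold for all pair potentials at any fixed resolution.

\emph{Periodic wells.} Let $G=A_0^\Psi1_S/P_0$, a Riemann integrable function of the $u_i$ with $\mathbb EG=1$. The density of $\pi(\cdot|S)$ relative to $\mu$ is $G(X/h)+o(1)$, uniformly as $h\to0$. Since $\mu$ is rotation invariant, in the probability of an invariant event we may replace $G$ by its average over rotations,
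\begin{equation}
\bar G_h(X)=\int_{SO(3)}G(QX/h)\,dQ.
\end{equation}
A nonconstant Fourier mode with integer wave vectors $k_j$ contributes
\begin{equation}
\int e^{2\pi i\,\mathrm{tr}(QB)/h}\,dQ,\qquad B=\sum_jx_jk_j^{\mathsf T}. \label{eq:mode}
\end{equation}
For almost every $X$, all these matrices $B$ are nonzero. The analytic function $\mathrm{tr}(QB)$ has mean zero and mean square $\mathrm{tr}(B^{\mathsf T}B)/3$, so it is not constant. Its critical points then have measure zero, and its distribution has a density. By the Riemann-Lebesgue lemma, the integral (\ref{eq:mode}) tends to zero.

Approximating $G$ from above and below by trigonometric polynomials, we find $\bar G_h\to1$ almost everywhere. Bounded convergence gives $\pi(O|S)\to\mu(O)$, uniformly over invariant events $O$. In the liquid, $|\pi(O|L)-\mu(O)|\le1-\mu(L)\le Mv+o(1)$. This proves Eq.~(\ref{eq:tv}) with tolerance $N^2v$ for small $h$. No rotation-invariant analysis of a snapshot can then identify its phase with probability above $(1+N^2v)/2$.

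The role of the bins in Eq.~(\ref{eq:exact}) has a simple origin. Let $p_P(r)$ be the probability density of a pair distance in phase $P$, which is $g_P(r)$ times the ideal-gas density of distances in the cavity. For a central potential $V$,
\begin{equation}
\langle U\rangle_L-\langle U\rangle_S=M\int V(r)\,[p_L(r)-p_S(r)]\,dr.
\end{equation}
Phases separated by an energy gap therefore cannot have equal $g(r)$ at every $r$. This applies to the system of Ref.~\cite{deSousa}, and also to our central wells, where the difference resides within the bins. For non-central forces the energy is no longer determined by $g(r)$, and Eq.~(\ref{eq:tv}) gives $\int|p_L-p_S|\,dr\le2N^2v$.

\section{Conclusion}

We have constructed confined systems of identical particles that switch between an equally probable liquid and solid, with an arbitrarily large ratio of self-diffusion coefficients at fixed temperature. With central forces, any prescribed finite set of structural averages is exactly the same in both phases. With non-central forces, the entire rotation-invariant structure is the same to any accuracy. Thus neither the factor of three nor the residual split peak of Ref.~\cite{deSousa} reflects a general limit on dynamic coexistence, and a bound on the diffusion contrast in terms of measured structure requires assumptions on the interaction at finer scales. It remains open whether a central potential can give an unbounded ratio with unbinned radial distribution functions that are arbitrarily close.

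\end{document}
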